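\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tm}{\tilde m}
\newcommand{\tu}{\tilde u}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

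\begin{document}

\title[Weak--strong uniqueness under monotonicity alone]{Weak--Strong Uniqueness for Mean-Field Games\\ under Monotonicity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monotonicity methods produce weak solutions of mean-field games (MFGs) that are defined by a variational inequality. We study when these agree with a strong solution. For stationary and time-dependent MFGs with a uniformly elliptic diffusion matrix and a monotone Hamiltonian, we prove that a strong solution with bounded density and bounded gradient coincides with every weak solution. No growth, coercivity, strict monotonicity, or extra integrability is required. In the stationary case, the result is sharp: the principle holds for strong solutions in $W^{1,s}\times W^{2,s}$ if $s>d$, and we construct a smooth, strictly monotone Hamiltonian for which it fails at $s=d\ge2$. In particular, weak solutions of such games need not be unique. We also treat degenerate diffusions when the strong solution is smooth. Finally, for constant diffusions and strictly monotone Hamiltonians that depend mildly on the position, we prove uniqueness of the density with no strong solution and no growth condition.
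\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), introduced in \cite{LL,HMC}, describe equilibria in large populations of competing agents. An equilibrium consists of a value function $u$, which solves a Hamilton--Jacobi equation, and a density $m$, which solves a Fokker--Planck equation. Under the Lasry--Lions condition, this system defines a monotone operator, and Minty's method \cite{Minty} gives solutions of an associated variational inequality under mild hypotheses. These weak solutions are too irregular for the usual uniqueness proof. The weak--strong uniqueness principle states that they nevertheless agree with a strong solution when there is one. It was proved by Ferreira, Gomes, and Voskanyan \cite{FGV} for first-order stationary games, and by Ferreira, Gomes, and Majrashi \cite{FGM} for second-order games, under several conditions on the Hamiltonian and on the integrability of both solutions. Here, we determine how far the principle extends when monotonicity is the only structural hypothesis.

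\subsection{Stationary Framework}
We work on the torus $\Tt^d$, of unit volume, and allow matrix-valued diffusions. We write $a:D^2v=\sum a_{ij}v_{x_ix_j}$ and $D^2:(a\eta)=\sum(a_{ij}\eta)_{x_ix_j}$.

\begin{problem}\label{PS}
Let $\Ee$ be $(0,\infty)$ or $[0,\infty)$. Let $H:\Tt^d\times\Rr^d\times\Ee\to\Rr$ be such that $H$ and $D_pH$ are $C^1$, and let $a\in C^2(\Tt^d;\Rr^{d\times d})$ be symmetric and nonnegative definite. Find $m:\Tt^d\to\Ee$ and $u:\Tt^d\to\Rr$ with
\begin{equation}\label{eq:S}
\begin{cases}
-u+a:D^2u-H(x,Du,m)=0,\\
m-D^2:(am)-\div(mD_pH(x,Du,m))=1.
\end{cases}
\end{equation}
\end{problem}

The next definitions are those of \cite{FGM} with all exponents equal to $1$, which gives the largest classes.

\begin{definition}\label{def:strong}
A strong solution to Problem~\ref{PS} is a pair $(m,u)\in W^{1,1}(\Tt^d)^2$ such that $m\in\Ee$ a.e., $H(x,Du,m)$ and $mD_pH(x,Du,m)$ are integrable, and \eqref{eq:S} holds in the sense of distributions.
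\end{definition}

\begin{definition}\label{def:weak}
For smooth $(\eta,v)$ with $\eta>0$, let
\[
A(\eta,v)=\big(-v+a:D^2v-H(x,Dv,\eta),\ \ \eta-1-D^2:(a\eta)-\div(\eta D_pH(x,Dv,\eta))\big).
\]
A weak solution to Problem~\ref{PS} is a pair $(\tm,\tu)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)$, with $\tm\ge0$, such that
\begin{equation}\label{eq:weak}
\big\langle(\eta,v)-(\tm,\tu),\,A(\eta,v)\big\rangle\ge0
\end{equation}
for all such $(\eta,v)$. Here, $\langle\cdot,\cdot\rangle$ is the integral of the scalar product.
\end{definition}

Weak solutions were constructed in \cite{FG}. For first-order games, \cite{FGU} obtains weak solutions under minimal growth conditions, and distributional solutions under power growth or congestion.

\subsection{Time-dependent Framework}

\begin{problem}\label{PT}
Let $\Ee$, $H$, and $a$ be as in Problem~\ref{PS}. Let $m_0,u_T\in C^\infty(\Tt^d)$, with $m_0>0$ and $\int m_0=1$. Find $(m,u)$ on $\Tt^d\times(0,T)$ with
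\begin{equation}\label{eq:T}
\begin{cases}
u_t+a:D^2u-H(x,Du,m)=0,\\
m_t-D^2:(am)-\div(mD_pH(x,Du,m))=0,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=u_T.
\end{cases}
\end{equation}
\end{problem}

\begin{definition}
Strong solutions to Problem~\ref{PT} are defined as in Definition~\ref{def:strong}, on $\Tt^d\times(0,T)$, with the boundary conditions in the sense of traces. Let $A$ be the operator given by the left-hand sides of the two equations in \eqref{eq:T}. A weak solution is a pair $(\tm,\tu)\in L^1(\Tt^d\times(0,T))\times L^1(0,T;W^{1,1}(\Tt^d))$, with $\tm\ge0$, that satisfies \eqref{eq:weak} for all $(\eta,v)\in C^\infty(\Tt^d\times[0,T])^2$ with $\eta>0$, $\eta(\cdot,0)=m_0$, and $v(\cdot,T)=u_T$.
\end{definition}

Time-dependent solutions of this type go back to \cite{FGT}. For first-order games with power growth, Gomes and \"U\c{c}er \cite{GU} prove, under further structural conditions, that solutions of the variational inequality obeying additional integrability bounds solve the system and have a unique density. For uniqueness of distributional solutions in energy classes, see \cite{Porretta,CGPT}.

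\subsection{Main Results}
The two main theorems of \cite{FGM} concern a scalar diffusion and weak solutions with $\tm\in L^r$ and $D\tu\in L^\gamma$, where
\begin{equation}\label{eq:exponents}
\frac2r+\frac1\gamma<1\qquad\text{and}\qquad\frac1r+\frac2\gamma<1.
\end{equation}
This forces $r,\gamma>2$, even if the strong solution is smooth. Those theorems also assume strict monotonicity, a positive lower bound for $m$, and approximation and integrability properties of $H$ near the strong solution. Our results are the following; the assumptions are stated in Section~\ref{sec:ass}.

\smallskip
\paragraph{\bf Weak--strong uniqueness under monotonicity alone.}
For bounded strong solutions, all these conditions can be dropped.

\begin{theorem}\label{th:main}
Consider Problem~\ref{PS} or Problem~\ref{PT}. Suppose that $H$ is monotone (Assumption~\ref{a:mon}) and that $a$ is positive definite (Assumption~\ref{a:ell}). Let $(m,u)$ be a strong solution with $m$ and $Du$ bounded. If $\Ee=(0,\infty)$, suppose also that $\operatorname{ess\,inf}m>0$. Then, every weak solution $(\tm,\tu)$ satisfies
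\[
\tm=m\qquad\text{and}\qquad\tu=u.
\]
\end{theorem}

In particular, a classical solution is the only weak solution. Theorem~\ref{th:main} also contains the result on quadratic Hamiltonians in \cite[Section~5]{FGM}. That result requires $\tm\in L^2$, which was obtained there for the logarithmic coupling when $d\le4$ and $\|Da\|_{L^\infty}<1$.

\smallskip
\paragraph{\bf Failure at the critical exponent.}
One would like to allow arbitrary strong solutions or, better, to show that weak solutions are always unique. Both statements are false.

\begin{theorem}\label{th:counter}
Let $d\ge2$ and $a=I$. There exist a strictly monotone $H\in C^\infty(\Tt^d\times\Rr^d\times[0,\infty))$, a strong solution
\[
(m,u)\in W^{1,d}(\Tt^d)\times\big(W^{2,d}(\Tt^d)\cap C^1(\Tt^d)\big),\qquad m\ge\tfrac12,
\]
to Problem~\ref{PS}, and nonzero $\psi,\phi\in W^{1,1}(\Tt^d)$ such that $(m+\eps\psi,u+\eps\phi)$ is a weak solution for every sufficiently small $\eps\ge0$.
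\end{theorem}

In this example, $m$ has a single singularity, of size $|\log|x||^{1/3}$. Thus, boundedness of $m$ cannot be replaced by $m\in L^q$ for all finite $q$. With Morrey's embedding, the two theorems give the exact range in the Sobolev scale.

\begin{corollary}
Let $d\ge2$ and $1\le s\le\infty$. Weak--strong uniqueness for Problem~\ref{PS} holds for all monotone $H$, all positive definite $a$, and all strong solutions $(m,u)\in W^{1,s}(\Tt^d)\times W^{2,s}(\Tt^d)$ with $\operatorname{ess\,inf}m>0$ if and only if $s>d$.
\end{corollary}

\paragraph{\bf Degenerate diffusions.}
For smooth solutions, strict monotonicity can replace ellipticity. The next theorem includes first-order games.

\begin{theorem}\label{th:deg}
Consider Problem~\ref{PS} or Problem~\ref{PT}, with $a\ge0$ and $H$ of class $C^\infty$ and $H$ strictly monotone. Let $(m,u)$ be a solution that is $C^\infty$ up to the boundary, with $\min m>0$. Then, every weak solution equals $(m,u)$.
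\end{theorem}

\paragraph{\bf Uniqueness without a strong solution.}
The counterexample depends strongly on $x$. When this is excluded, weak solutions can be compared directly with each other.

\begin{theorem}\label{th:weakweak}
Consider Problem~\ref{PS} or Problem~\ref{PT}. Suppose that $H$ is strictly monotone and that Assumption~\ref{a:x} holds. Then, any two weak solutions $(m_1,u_1)$ and $(m_2,u_2)$ satisfy $m_1=m_2$ a.e., and $Du_1=Du_2$ a.e.\ in $\{m_1>0\}$. If $m_1>0$ a.e., then $u_1=u_2$.
\end{theorem}

This covers every strictly monotone $H(p,m)+V(x)$, of any growth, with any constant diffusion. Whenever the Lasry--Lions computation can be carried out for a strong solution and a smooth pair, that solution is also a weak solution. Hence, Theorem~\ref{th:weakweak} applies to such strong solutions even when they are unbounded.

\begin{remark}
The theorems in \cite{FGM} allow a nonconstant diffusion together with an unbounded strong solution. That case is not contained in our results, and Theorem~\ref{th:counter} shows that it requires some further hypothesis. We prove sharpness only for Problem~\ref{PS}; the optimal Sobolev class for Problem~\ref{PT} is left open.
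\end{remark}

Linearizing \eqref{eq:weak} at the strong solution is the idea of \cite{FGV}, also used in \cite{FGM}. Both papers then need a priori integrability of the weak solution. In Theorem~\ref{th:main}, we instead derive this integrability from the inequality itself. Theorem~\ref{th:deg} uses the duality alternative of \cite{FGV}. Theorem~\ref{th:weakweak} does not linearize. It relies on the fact that \eqref{eq:weak} is affine in $(\tm,\tu)$, which also underlies Fitzpatrick's function \cite{Fitz}.

Section~\ref{sec:prelim} contains the notation, the assumptions, and the regularity lemmas. Section~\ref{sec:ws} proves Theorems~\ref{th:main} and~\ref{th:deg}. Sections~\ref{sec:counter} and~\ref{sec:ww} prove Theorems~\ref{th:counter} and~\ref{th:weakweak}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We treat both problems together, with the following conventions:
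\[
\begin{array}{l|cccccc}
 &\Omega&n&\varrho&(\eta_0,v_0)&\cP v&\cP^*\eta\\ \hline
\text{Problem~\ref{PS}}&\Tt^d&d&1&(1,0)&-v+a:D^2v&-\eta+D^2:(a\eta)\\
\text{Problem~\ref{PT}}&\Tt^d\times(0,T)&d+2&0&(m_0,u_T)&v_t+a:D^2v&-\eta_t+D^2:(a\eta)
\end{array}
\]
The equations then read $\cP u=H$ and $\cP^*m+\div(mH_p)+\varrho=0$. Subscripts on $H$ denote derivatives, $D$ is the spatial gradient, and $s'$ is the exponent conjugate to $s$. Integrals and $L^s$ norms are over $\Omega$ unless otherwise indicated.

Let $\cW_s$ be $W^{2,s}(\Tt^d)$ for Problem~\ref{PS}, and the space of $v$ with $v,Dv,D^2v,v_t\in L^s$ for Problem~\ref{PT}. Let $\cD=C^\infty(\overline\Omega)$. The superscripts in $\cW_s^0,\cD^0$ and $\cW_s^T,\cD^T$ indicate functions that vanish at $t=0$ and at $t=T$, respectively. They impose no condition for Problem~\ref{PS}. For $s<\infty$, the spaces $\cD^0$ and $\cD^T$ are dense in $\cW_s^0$ and $\cW_s^T$. Moreover, $\int\nu\,\cP\varphi=\int\varphi\,\cP^*\nu$ for $\nu\in\cD^0$ and $\varphi\in\cD^T$.

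After an integration by parts, \eqref{eq:weak} becomes
\begin{equation}\label{eq:I}
\begin{aligned}
\cI[\eta,v]:=\int&\Big[(\eta-\tm)\big(\cP v-H(x,Dv,\eta)\big)-(v-\tu)(\cP^*\eta+\varrho)\\
&\quad+(Dv-D\tu)\cdot\eta H_p(x,Dv,\eta)\Big]\ge0
\end{aligned}
\end{equation}
for all $(\eta,v)\in(\eta_0,v_0)+\cD^0\times\cD^T$ with $\eta>0$ on $\overline\Omega$.

\subsection{Main Assumptions}\label{sec:ass}

\begin{hyp}\label{a:mon}
The Hamiltonian is monotone; that is, the matrix
\[
M(x,p,m)=\begin{bmatrix}mH_{pp}&\frac12mH_{pm}\\ \frac12mH_{pm}^T&-H_m\end{bmatrix}
\]
is nonnegative definite for all $(x,p)$ and all $m>0$.
\end{hyp}

We call $H$ \emph{strictly monotone} if $M$ is positive definite for $m>0$. For two pairs $y=(\eta,v)$ and $z=(m,u)$, set
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma(y,z)={}&-(\eta-m)\big(H(x,Dv,\eta)-H(x,Du,m)\big)\\
&+(Dv-Du)\cdot\big(\eta H_p(x,Dv,\eta)-mH_p(x,Du,m)\big).
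\end{aligned}
\end{equation}
This is the average of the quadratic form $M$, applied to $(Dv-Du,\eta-m)$, over the segment from $(Du,m)$ to $(Dv,\eta)$. Thus, $\Gamma\ge0$ if $H$ is monotone. If $H$ is strictly monotone and $m>0$, then $\Gamma$ vanishes only where $(Dv,\eta)=(Du,m)$.

\begin{hyp}\label{a:ell}
The matrix $a(x)$ is positive definite for every $x\in\Tt^d$.
\end{hyp}

\begin{hyp}\label{a:x}
The matrix $a\ge0$ is constant, and $|H_x|+m|H_{xp}|$ is bounded on $\Tt^d\times\Rr^d\times\Ee$.
\end{hyp}

\subsection{Linear Theory}
Assumption~\ref{a:ell} is in force in the rest of this section. Let $\cQ\nu$ be $-\nu+a:D^2\nu$ for Problem~\ref{PS} and $-\nu_t+a:D^2\nu$ for Problem~\ref{PT}. Then, $\cP^*-\cQ$ is a first-order operator in $x$ with bounded coefficients. We use the following classical facts \cite{GT,Krylov,LSU}, in which $1<s<\infty$.

\begin{enumerate}
\item[(L1)] For every bounded vector field $B$, the operator $\cP-B\cdot D:\cW_s^T\to L^s$ is an isomorphism. So are $\cQ,\cP^*:\cW_s^0\to L^s$. (For the stationary $\cP^*$, this follows from the statement for $\cP$ and the Fredholm alternative.)
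\item[(L2)] If $1\le q\le\infty$ and $\frac1s-\frac1q<\frac1n$, then $\|v\|_{L^q}+\|Dv\|_{L^q}\le C\|v\|_{\cW_s}$. If $s>n$, then $v$ and $Dv$ are continuous on $\overline\Omega$.
\item[(L3)] If $f\in C_c^\infty(\Omega)$, then $\cP^{-1}f$ and $\cQ^{-1}f$ are classical solutions up to the boundary. In particular, they are limits of elements of $\cD^T$ and $\cD^0$, respectively, uniformly together with the derivatives $D$, $D^2$, and $\partial_t$.
\end{enumerate}

\begin{lemma}\label{lem:lin}
Let $1<s<\infty$, $F\in L^s$, $G\in L^s(\Omega;\Rr^d)$, and $\theta\in L^{q_0}$ for some $q_0>1$.
\begin{enumerate}
\item[(i)] If $\int\theta\,\cP^*\nu=\int F\nu$ for all $\nu\in\cD^0$, then $\theta\in\cW_s^T$ and $\cP\theta=F$.
\item[(ii)] If $\int\theta\,\cP\varphi=\int(F\varphi-G\cdot D\varphi)$ for all $\varphi\in\cD^T$, then
\[
\|\theta\|_{L^q}+\|D\theta\|_{L^s}\le C(\|F\|_{L^s}+\|G\|_{L^s})
\]
for every $q$ as in \textup{(L2)}. If $G=0$, then $\theta\in\cW_s^0$.
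\end{enumerate}
\end{lemma}

\begin{proof}
By (L1), the spaces $\cP^*\cD^0$ and $\cP\cD^T$ are dense in $L^q$ for all finite $q$. Hence, each identity determines $\theta$, and it suffices to exhibit one solution with the stated properties. For (i), take $\cP^{-1}F$. For (ii), let $Y_i=\cQ^{-1}G_i$ and
\[
F_Y=(\cP^*-\cQ)\div Y-\sum_ia_{x_i}:D^2Y_i\in L^s.
\]
For smooth $Y$, we have $\cP^*\div Y=\div\cQ Y+F_Y$. By approximating $Y_i$ with elements of $\cD^0$, we get $\int\div Y\,\cP\varphi=\int(F_Y\varphi-G\cdot D\varphi)$ for $\varphi\in\cD^T$. Thus, $\theta=\div Y+(\cP^*)^{-1}(F-F_Y)$, and (L1)--(L2) give the claims.
\end{proof}

\subsection{Regularity of Weak and Strong Solutions}
The variational inequality forces some integrability on its solutions, whatever the Hamiltonian.

\begin{lemma}\label{lem:weak}
Let $(\tm,\tu)$ be a weak solution, and let $n<s<\infty$. Then, $\tm,\tu,D\tu\in L^{s'}$. Moreover, \eqref{eq:I} holds for all $(\eta,v)\in(\eta_0,v_0)+\cW_s^0\times\cW_s^T$ with $\eta>0$ on $\overline\Omega$.
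\end{lemma}

\begin{proof}
Test \eqref{eq:I} with $(\eta_0,v_0\pm\varphi)$, where $\varphi\in\cD^T$ and $\|\varphi\|_{L^\infty}+\|D\varphi\|_{L^\infty}\le1$. The arguments of $H$ and $H_p$ stay in a fixed compact set, and $\int\eta_0\cP\varphi$ is bounded, as we see by integrating by parts. So, all terms other than $\int\tm\,\cP\varphi$ are bounded independently of $\varphi$. Argue in the same way with $(\eta_0\pm\nu,v_0)$, where $\nu\in\cD^0$ and $\|\nu\|_{L^\infty}\le\frac12\min\eta_0$. By homogeneity, we obtain
\begin{equation}\label{eq:apriori}
\Big|\int\tm\,\cP\varphi\Big|\le C(\|\varphi\|_{L^\infty}+\|D\varphi\|_{L^\infty}),\qquad
\Big|\int\tu\,\cP^*\nu\Big|\le C\|\nu\|_{L^\infty}
\end{equation}
for all $\varphi\in\cD^T$ and $\nu\in\cD^0$.

Let $f\in C_c^\infty(\Omega)$. By (L3), we may take $\varphi=\cP^{-1}f$ and $\nu=\cQ^{-1}f$ in \eqref{eq:apriori}. Since $\cP^*-\cQ$ has order one, (L1) and (L2) give $|\int\tm f|+|\int\tu f|\le C\|f\|_{L^s}$. Hence, $\tm,\tu\in L^{s'}$.

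Consequently, \eqref{eq:apriori} extends to $\nu\in\cW_s^0$. For a smooth field $G$, take $\nu=(\cP^*)^{-1}\div G$. Lemma~\ref{lem:lin}(ii) gives $\|\nu\|_{L^\infty}\le C\|G\|_{L^s}$. Thus, $|\int D\tu\cdot G|\le C\|G\|_{L^s}$, and $D\tu\in L^{s'}$.

Finally, convergence in $\cW_s$ implies uniform convergence of the functions and their gradients. As $\tm,\tu\in L^{s'}$, the functional $\cI$ is continuous on $\cW_s\times\cW_s$ at pairs with $\eta>0$. The last claim follows by density.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $(m,u)$ be as in Theorem~\ref{th:main}. Then, $(m,u)\in(\eta_0,v_0)+\cW_s^0\times\cW_s^T$ for all $1<s<\infty$, and $m>0$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
The pair $(Du,m)$ takes values in a compact convex subset of $\Rr^d\times\Ee$. So, $H(x,Du,m)$ and $J=mH_p(x,Du,m)$ are bounded. Also, $u\in W^{1,1}(\Omega)\subset L^{q_0}$ for some $q_0>1$. By the equations and the trace conditions, Lemma~\ref{lem:lin}(i) applies to $u-v_0$, and Lemma~\ref{lem:lin}(ii) applies to $m-\eta_0$ with $G=-J$. We get $u-v_0\in\cW_s^T$ and $Dm\in L^s$. The chain rule now gives $\div J\in L^s$. A second application of Lemma~\ref{lem:lin}(ii), with $G=0$, yields $m-\eta_0\in\cW_s^0$.

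Thus, $m$ is a continuous, nonnegative weak supersolution of a uniformly elliptic or parabolic equation in divergence form with bounded coefficients. By the weak Harnack inequality (\cite[Theorem~8.18]{GT}, \cite{Trudinger}), if $m$ vanishes at a point, then it vanishes everywhere or at all earlier times, respectively. This is excluded by $\varrho=1$ in Problem~\ref{PS} and by $m_0>0$ in Problem~\ref{PT}.
\end{proof}

\section{Proof of Weak--Strong Uniqueness}\label{sec:ws}

In this section, $H$, its derivatives, and $M$ are evaluated at $(x,Du,m)$. We write
\[
\mu=\tm-m\qquad\text{and}\qquad w=\tu-u.
\]

\subsection{Uniformly Elliptic Diffusions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Step 1 (Linearization).}
Fix $(\nu,\varphi)\in\cD^0\times\cD^T$. By Lemmas~\ref{lem:weak} and~\ref{lem:strong}, the function $\eps\mapsto\cI[m+\eps\nu,u+\eps\varphi]$ is nonnegative for small $|\eps|$. It vanishes at $\eps=0$, because $(m,u)$ solves the system a.e. It is differentiable, because the arguments of $H$ stay in a compact set. So, its derivative at $0$ vanishes. The terms in which the derivative falls on $\eta-\tm$, $v-\tu$, or $Dv-D\tu$ cancel by the equations for $(m,u)$. Taking first $\varphi=0$ and then $\nu=0$, we are left with
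\begin{align}
\int w\,\cP^*\nu&=\int\nu\,\big((H_p+mH_{pm})\cdot Dw-H_m\mu\big)&&\text{for }\nu\in\cD^0,\label{eq:lin1}\\
\int\mu\,\cP\varphi&=\int\big(\mu H_p-mH_{pp}Dw\big)\cdot D\varphi&&\text{for }\varphi\in\cD^T.\label{eq:lin2}
\end{align}
All coefficients in this system are bounded.

\textbf{Step 2 (Higher integrability).}
By Lemma~\ref{lem:weak}, we have $\mu,w,Dw\in L^q$ for some $q>1$. Lemma~\ref{lem:lin}(i) and \eqref{eq:lin1} give $w\in\cW_q^T$. By (L2), Lemma~\ref{lem:lin}(ii), and \eqref{eq:lin2}, it follows that $\mu,Dw\in L^{\bar q}$ whenever $\frac1q-\frac1{\bar q}<\frac1n$. After finitely many iterations, $\mu\in L^2$, $w\in\cW_2^T$, and
\begin{equation}\label{eq:Pw}
\cP w=(H_p+mH_{pm})\cdot Dw-H_m\mu\quad\text{a.e.}
\end{equation}
Moreover, \eqref{eq:lin2} extends to all $\varphi\in\cW_2^T$.

\textbf{Step 3 (Decoupling).}
Take $\varphi=w$ in \eqref{eq:lin2} and use \eqref{eq:Pw}. The terms with $H_p$ cancel, and we obtain
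\[
\int\xi^TM\xi=0,\qquad\text{where }\xi=(Dw,\mu).
\]
Since $M$ is symmetric and nonnegative, $M\xi=0$ a.e. That is,
\[
mH_{pp}Dw=-\tfrac12\mu\,mH_{pm}\qquad\text{and}\qquad H_m\mu=\tfrac12mH_{pm}\cdot Dw.
\]
With the bounded field $B=H_p+\frac12mH_{pm}$, equations \eqref{eq:Pw} and \eqref{eq:lin2} become
\[
\cP w-B\cdot Dw=0,\qquad\int\mu\,(\cP\varphi-B\cdot D\varphi)=0\quad\text{for all }\varphi\in\cW_2^T.
\]
By (L1), the operator $\cP-B\cdot D$ is injective, so $w=0$, and surjective, so $\mu=0$.
\end{proof}

\subsection{Degenerate Diffusions}
Here, we solve the linearized system in the smooth class. The commutators are controlled by Oleinik's inequality \cite[Lemma~3.2.3]{SV}: if $a\in C^2(\Tt^d)$ is symmetric and nonnegative definite, then
\begin{equation}\label{eq:Oleinik}
(a_{x_i}:X)^2\le C\operatorname{tr}(XaX)\quad\text{for all symmetric matrices }X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
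Since $(m,u)$ is smooth, Step~1 of the preceding proof needs no regularity lemma. It gives $\int(\mu\cL_1+w\cL_2)=0$ for all $(\nu,\varphi)\in\cD^0\times\cD^T$, where
\[
\cL_1=\cP\varphi-H_p\cdot D\varphi-H_m\nu,\qquad
\cL_2=-\cP^*\nu-\div\big((H_p+mH_{pm})\nu+mH_{pp}D\varphi\big).
\]
So, it suffices to solve $(\cL_1,\cL_2)=(f,g)$ in $\cD^0\times\cD^T$ for arbitrary $f,g\in\cD$.

We project this system onto the spatial Fourier modes $|j|\le N$ and seek $(\nu,\varphi)$ in their span. The result is a square linear system, or a linear two-point boundary value problem for ordinary differential equations. In both cases, uniqueness implies existence. The projection is self-adjoint and commutes with derivatives, so it does not affect the estimates below. Let $\|\cdot\|_k$ be the norm of $H^k(\Tt^d)$ or $L^2(0,T;H^k(\Tt^d))$, and let $E_k=\|\nu\|_k^2+\|\varphi\|_{k+1}^2$.

\textbf{Step 1 (Basic estimate).}
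With $\xi=(D\varphi,\nu)$, strict monotonicity gives
\begin{equation}\label{eq:coercive}
\int(\nu\cL_1+\varphi\cL_2)=\int\xi^TM\xi\ge c\big(\|\nu\|_0^2+\|D\varphi\|_0^2\big).
\end{equation}
Integrating the first equation in $x$, and using $\varphi(\cdot,T)=0$ in Problem~\ref{PT}, we bound the spatial mean of $\varphi$ by $C(\|f\|_0+\|\nu\|_0+\|D\varphi\|_0)$. Hence, $E_0\le C(\|f\|_0^2+\|g\|_0^2)$. In particular, the projected problem has a unique solution.

\textbf{Step 2 (Higher derivatives).}
Let $k\ge1$, and suppose that $E_{k-1}$ is bounded independently of $N$. Set
\[
F_k=\sum_{|\alpha|=k}\int aD\partial^\alpha\varphi\cdot D\partial^\alpha\varphi.
\]
Apply a spatial derivative $\partial^\alpha$, with $|\alpha|=k$, to the first equation, and test with $-\partial^\alpha\varphi$. The contribution of $\varphi_t$, or of $-\varphi$, is nonnegative. We get
\begin{equation}\label{eq:Fk}
F_k\le C(1+E_k^{1/2})\|\varphi\|_k\le C(1+E_k^{1/2}).
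\end{equation}

Next, apply $\partial^\alpha$ to both equations, and use \eqref{eq:coercive} for $(\partial^\alpha\nu,\partial^\alpha\varphi)$. The data, and the commutators with the coefficients coming from $H$, contribute at most $CE_k^{1/2}$. The commutators with $a$ contribute
\[
T_\alpha=\int\Big(\partial^\alpha\nu\,[\partial^\alpha,a]:D^2\varphi-\big([\partial^\alpha,a]\nu\big):D^2\partial^\alpha\varphi\Big).
\]
By the Leibniz rule and one integration by parts in the second term,
\[
T_\alpha=2\sum_i\alpha_i\int\partial^\alpha\nu\;a_{x_i}:D^2\partial^{\alpha-e_i}\varphi+O\big(E_k^{1/2}E_{k-1}^{1/2}\big).
\]
By \eqref{eq:Oleinik}, the sum is at most $CE_k^{1/2}F_k^{1/2}$ in absolute value. Together with \eqref{eq:Fk}, this gives $E_k\le C(1+E_k^{3/4})$. By induction, every $E_k$ is bounded independently of $N$.

In Problem~\ref{PT}, the equations then bound all time derivatives as well. A subsequence converges to the required smooth solution.
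\end{proof}

\section{Failure of Weak--Strong Uniqueness at the Critical Exponent}\label{sec:counter}

The density in our example is unbounded at the origin. This allows a singular perturbation $\phi$ of $u$ for which $mD\phi$ has nonzero flux through small spheres. The flux adds a positive term of order $\eps$ to \eqref{eq:weak}. We choose $H$ and a second perturbation $\psi$ so that the other terms cannot outweigh it. A defect in integration by parts at one point is also behind the pathological solutions of Serrin \cite{Serrin} and the examples of Zhikov \cite{Zhikov}.

\subsection{A One-Dimensional Profile}
Fix a smooth convex $\Upsilon:\Rr\to\Rr$ with $\Upsilon(y)=\max\{y,0\}$ for $|y|\ge1$. Then, $0\le\Upsilon'\le1$ and $\Upsilon(y)\ge\max\{y,0\}$. We write $\sigma_-=\max\{-\sigma,0\}$. The following monotone profile turns on a drift as the density increases.

\begin{lemma}\label{lem:Xi}
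There exist $\Xi\in C^\infty(\Rr\times[0,\infty))$ and $C_0,C>0$ such that:
\begin{enumerate}
\item[(a)] $\Xi_{\sigma\sigma}\ge0$, $\Xi_\tau\le0$, and $\tau\,\Xi_{\sigma\tau}^2\le-4\,\Xi_{\sigma\sigma}\Xi_\tau$;
\item[(b)] $\Xi(\sigma,\tau)=0$ for $|\sigma|\le1$ and $\tau\le\frac12$, while $\Xi(0,\tau)=-C_0$ and $\Xi_\sigma(0,\tau)=1$ for $\tau\ge3$;
\item[(c)] $\sigma-C_0\le\Xi\le C(1+\sigma^2)$ and $-C(1+\sigma_-)\le\tau(\Xi_\sigma-1)\le C(1+|\sigma|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi:\Rr\to[0,1]$ be the square of a smooth function, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then, $(\chi')^2\le C\chi$. Let $\theta(\tau)=\exp\big(-\int_0^\tau\chi(t-2)\,dt/t\big)$. Then, $\theta=1$ on $[0,3]$, $0\le-\tau\theta'\le\theta$, and $\tau\theta$ is bounded. Let $g$ be smooth and nondecreasing, zero on $[0,\frac12]$, constant on $[3,\infty)$, and such that $g'\ge C_1$ on $[1,2]$, where $C_1$ is large. With $y=\sigma^2+\sigma-3$, define
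\[
\Xi(\sigma,\tau)=(1-\chi(\tau))\Upsilon(y)+\chi(\tau)y-(1-\theta(\tau))\sigma^2-g(\tau),\qquad C_0=3+g(3).
\]

For $\tau\le1$, we have $\Xi=\Upsilon(y)-g(\tau)$, and (a) is clear. For $1\le\tau\le2$,
\[
\Xi_{\sigma\sigma}\ge2\chi,\qquad\Xi_\tau=\chi'\,(y-\Upsilon(y))-g',\qquad\Xi_{\sigma\tau}=\chi'\,(1-\Upsilon'(y))(2\sigma+1).
\]
The factors multiplying $\chi'$ vanish when $y\ge1$, so they are bounded. Thus, $\tau\Xi_{\sigma\tau}^2\le C\chi$ and $-\Xi_\tau\ge C_1-C$, which gives (a) for large $C_1$. For $\tau\ge2$, we have $\Xi=\sigma+\theta\sigma^2-3-g$, and
\[
\tau\Xi_{\sigma\tau}^2=4\tau(\theta')^2\sigma^2\le8\theta|\theta'|\sigma^2\le-4\,\Xi_{\sigma\sigma}\Xi_\tau.
\]

Property (b) holds because $y\le-1$ for $|\sigma|\le1$. For (c), if $\tau\le2$, then $\Xi\ge y-g$ and $\Xi_\sigma$ is $2\sigma+1$ times a number in $[0,1]$. If $\tau\ge2$, use the last formula for $\Xi$ and $\tau(\Xi_\sigma-1)=2\tau\theta\sigma$.
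\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Identify $\Tt^d$ with $[-\frac12,\frac12)^d$, and set $r=|x|$, $e=x/r$, and $\lambda=\log(1/r)$. Primes denote radial derivatives, and asymptotic relations refer to $r\to0$. Note that $r^{-d}\lambda^{-\alpha}$ is integrable near the origin if and only if $\alpha>1$.

\textbf{Step 1 (The solution and its perturbation).}
Choose radial functions $m-1$, $u$, $\psi$, and $\phi$ that are smooth for $r>0$, vanish for $r\ge\frac14$, and satisfy
\begin{equation}\label{eq:profiles}
m=\lambda^{1/3},\qquad u'=-\lambda^{-11/12},\qquad\psi=r^{1-d}\lambda^{-7/6},\qquad\phi'=-r^{1-d}(\lambda^{-1/3}-\lambda^{-4/3})
\end{equation}
near the origin. We also require $m\ge\frac12$ and $\int(m-1)=\int\psi=0$. Since $d\ge2$, we have $m\in W^{1,d}$, $u\in W^{2,d}\cap C^1$, and $\psi,\phi\in W^{1,1}$. Moreover, $\psi$ is bounded below, and $\phi=O(r^{2-d}\lambda)$. Because $r^{d-1}\phi'\to0$, the distribution $\Delta\phi$ has no mass at the origin.

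For $F=m-1$ and $F=\psi$, let $G_F=e\,r^{1-d}\int_0^rF(t)t^{d-1}\,dt$. This field vanishes for $r\ge\frac14$ and satisfies $\div G_F=F$. Define
\[
b=\frac{G_{m-1}-Dm}{m},\qquad K=G_\psi-D\psi=k\,e,\qquad f=\phi-\Delta\phi.
\]
Then, $mb$, $K$, and $f$ are integrable, and, in the sense of distributions,
\begin{equation}\label{eq:FP}
m-\Delta m-\div(mb)=1,\qquad\div K=\psi-\Delta\psi.
\end{equation}
Next, let
\[
H_0(p,\eta)=\frac{1+|p|^2}{2(1+\eta)},\qquad\beta\,e=b-D_pH_0(Du,m),\qquad\ell=u-\Delta u+H_0(Du,m).
\]
The Hamiltonian $H_0$ is strictly monotone, since $\frac{\eta^2|p|^2}{4(1+\eta)^4}<\frac{\eta(1+|p|^2)}{2(1+\eta)^3}$ for $\eta>0$. From \eqref{eq:profiles}, we compute
\begin{equation}\label{eq:asymp}
\begin{gathered}
\beta=\frac1{3r\lambda}+O(1),\qquad\ell\sim(d-1)r^{-1}\lambda^{-11/12},\qquad k\sim(d-1)r^{-d}\lambda^{-7/6},\\
f=r^{-d}\big(\tfrac13\lambda^{-4/3}-\tfrac43\lambda^{-7/3}\big)+O(r^{1-d}).
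\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{eq:slack}
\beta|\phi'|-f=r^{-d}\lambda^{-7/3}+O(r^{1-d})\ge0\quad\text{for small }r.
\end{equation}

\textbf{Step 2 (The Hamiltonian).}
Near the origin, set
\[
P=\frac{\ell}{C_0\beta}\sim\frac{3(d-1)}{C_0}\lambda^{1/12},\qquad\eta_*=\lambda^{1/6}.
\]
Fix $r_0>0$ such that, for $0<r\le r_0$, the formulas \eqref{eq:profiles} hold, $\beta,k,P>0$, and $m\ge3\eta_*$. For these $r$, define
\[
\sigma=\frac{e\cdot(p-Du)}{P},\qquad\tau=\frac{\eta}{\eta_*},\qquad
S(x,p,\eta)=\beta P\,\Xi(\sigma,\tau)+\frac{kP}{\psi}\,\Upsilon(\sigma-2).
\]
Let $\kappa:\Tt^d\to[0,1]$ be smooth, supported in $\{r<r_0\}$, and equal to $1$ near the origin. We set
\[
H(x,p,\eta)=H_0(p,\eta)+\kappa\,S(x,p,\eta)+(1-\kappa)\big(\beta\,e\cdot(p-Du)-\ell\big).
\]

Since $P,\eta_*\to\infty$ and $Du$ is bounded, Lemma~\ref{lem:Xi}(b) shows that $S=0$ for $(p,\eta)$ in any given bounded set, provided that $r$ is small. Hence, $H$ extends to a $C^\infty$ function on $\Tt^d\times\Rr^d\times[0,\infty)$, with $H(0,p,\eta)=H_0(p,\eta)$.

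The matrix $M$ depends linearly on the Hamiltonian. For $\beta P\,\Xi(\sigma,\tau)$, the condition $M\ge0$ is exactly Lemma~\ref{lem:Xi}(a). The term with $\Upsilon$ and the last term of $H$ are convex in $p$ and independent of $\eta$. So, $H-H_0$ is monotone, and $H$ is strictly monotone.

At $(p,\eta)=(Du,m)$, we have $\sigma=0$ and $\tau\ge3$, so $S=-\ell$ and $S_p=\beta e$. Therefore,
\[
H(x,Du,m)=\Delta u-u\qquad\text{and}\qquad H_p(x,Du,m)=b.
\]
By \eqref{eq:FP}, the pair $z=(m,u)$ is a strong solution.

\textbf{Step 3 (The flux).}
Let $y=(\eta,v)$ be smooth, with $\eta>0$. Since $m\in W^{1,d}$, $u\in W^{2,d}\cap C^1$, and $mb\in L^d$, the equations for $z$ can be tested with $y-z$. This gives $\langle y-z,Ay\rangle=\int\Gamma(y,z)$. For $z_\eps=(m+\eps\psi,u+\eps\phi)$, we then use \eqref{eq:FP} to obtain
\begin{equation}\label{eq:zeps}
\langle y-z_\eps,Ay\rangle=\int\Gamma(y,z)+\eps\int\big(R(x,Dv,\eta)+\phi\big),
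\end{equation}
where
\[
R(x,p,\eta)=\psi H(x,p,\eta)-K\cdot p-\eta\big(f+H_p(x,p,\eta)\cdot D\phi\big).
\]
Let
\[
R_0(x)=R(x,Du,m)=\psi(\Delta u-u)-ku'-m(f+b\cdot D\phi).
\]
By \eqref{eq:asymp} and \eqref{eq:slack}, we have $R_0=O(r^{-d}\lambda^{-2})$, so $R_0$ is integrable. For $r>0$, direct differentiation shows that
\[
R_0+\phi=\div Y,\qquad Y=\psi Du-u\,G_\psi+mD\phi-\phi\,G_{m-1}.
\]
The field $Y$ is radial and vanishes for $r\ge\frac14$. We have $r^{d-1}m\phi'\to-1$, while the other three terms of $Y$ are $o(r^{1-d})$. By the divergence theorem, $\int(R_0+\phi)=\omega$, where $\omega>0$ is the area of the unit sphere. Thus, \eqref{eq:zeps} becomes
\begin{equation}\label{eq:budget}
\langle y-z_\eps,Ay\rangle=\eps\omega+\int\Big(\Gamma(y,z)+\eps\big(R(x,Dv,\eta)-R_0\big)\Big).
\end{equation}

\textbf{Step 4 (Estimate near the origin).}
We claim that, for all small $r$,
\begin{equation}\label{eq:inner}
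R(x,p,\eta)\ge-3kP\qquad\text{for all }p\in\Rr^d\text{ and }\eta\ge0.
\end{equation}
For such $r$, we have $\kappa=1$, $D\phi=-|\phi'|e$, and $p\cdot e=P\sigma+u'$ with $-1\le u'\le0$. By \eqref{eq:slack},
\[
R\ge(\psi H-kP\sigma)+|\phi'|\,\eta\,(H_p\cdot e-\beta).
\]
We have $H_0\ge0$, $\Xi\ge-C(1+\sigma_-)$, and $\Upsilon(\sigma-2)-\sigma\ge\sigma_--2$. Hence,
\[
\psi H-kP\sigma\ge kP(\sigma_--2)-C\psi\beta P(1+\sigma_-).
\]
Since $\Upsilon'\ge0$, Lemma~\ref{lem:Xi}(c) gives
\[
\eta(H_p\cdot e-\beta)\ge\frac{\eta}{1+\eta}\,p\cdot e+\beta\eta_*\,\tau(\Xi_\sigma-1)\ge-C(P+\beta\eta_*)(1+\sigma_-).
\]
Now, \eqref{eq:profiles} and \eqref{eq:asymp} yield
\[
\psi\beta=O(k/\lambda),\qquad|\phi'|=o(k),\qquad|\phi'|\beta\eta_*=O(r^{-d}\lambda^{-7/6})=O(k).
\]
As $P\to\infty$, the three error coefficients $\psi\beta P$, $|\phi'|P$, and $|\phi'|\beta\eta_*$ are $o(kP)$. Thus, for small $r$, we have $R\ge kP(\sigma_--2)-\frac12kP(1+\sigma_-)$, which proves \eqref{eq:inner}.

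The function $kP=O(r^{-d}\lambda^{-13/12})$ is integrable. So, we can fix $\rho>0$, independent of $y$ and $\eps$, such that
\begin{equation}\label{eq:inner2}
\int_{\{r<\rho\}}\big(R(x,Dv,\eta)-R_0\big)\ge-\int_{\{r<\rho\}}(3kP+|R_0|)\ge-\frac\omega2.
\end{equation}

\textbf{Step 5 (Estimate away from the origin).}
Let $\Gamma_0(x,p,\eta)$ be the expression \eqref{eq:Gamma} for the Hamiltonian $H_0$, with $Dv$ replaced by $p$. Since $H-H_0$ is monotone, $\Gamma(y,z)\ge\Gamma_0(x,Dv,\eta)$. On the compact set $\{r\ge\rho\}$, all coefficients are smooth, and
\[
\Gamma_0=\eta H_0(Du,m)+\frac{\eta+m}{2(1+\eta)}|p|^2+O(1+|p|)\ge c(\eta+|p|^2)-C.
\]
On the same set, Lemma~\ref{lem:Xi}(c) gives $|H|\le C(1+|p|^2)$ and $\eta|H_p|\le C(1+\eta+|p|)$. Hence, $|R|\le C(1+\eta+|p|^2)$.

The continuous function $\Gamma_0\ge0$ vanishes only at $(p,\eta)=(Du,m)$, where $R=R_0$. By compactness and the preceding growth bounds, there is $C_*>0$ such that
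\[
|R-R_0|\le\frac\omega2+C_*\Gamma_0\qquad\text{on }\{r\ge\rho\}\times\Rr^d\times[0,\infty).
\]
For $0\le\eps\le1/C_*$, the integrand in \eqref{eq:budget} is therefore at least $-\eps\omega/2$ on $\{r\ge\rho\}$. Together with \eqref{eq:inner2} and $\Gamma\ge0$, this gives $\langle y-z_\eps,Ay\rangle\ge0$. Finally, $m+\eps\psi>0$ for small $\eps$. So, $z_\eps$ is a weak solution.
\end{proof}

\begin{remark}
The functions $\psi$ and $D\phi$ do not belong to $L^q$ for any $q>\frac d{d-1}$. Thus, the exponent in Lemma~\ref{lem:weak} is optimal for Problem~\ref{PS}. In particular, $z_\eps$ violates \eqref{eq:exponents} for $\eps>0$, in agreement with \cite{FGM}.
\end{remark}

\section{Uniqueness without a Strong Solution}\label{sec:ww}

Under Assumption~\ref{a:x}, spatial mollifications of a weak solution satisfy the variational inequality up to a small error, even against very large test pairs. We test at two interior points of the segment joining two mollified solutions. The only nonlinear term that remains is nonnegative, so Fatou's lemma applies without any growth condition.

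\begin{proof}[Proof of Theorem~\ref{th:weakweak}]
In Steps 1--3, $z=(m,u)$ is any weak solution, and $y=(\eta,v)$ is a test pair.

\textbf{Step 1 (Mass and traces).}
Test with $(1,c)$ in Problem~\ref{PS}. In Problem~\ref{PT}, test with $(m_0,u_T+c\,\theta(t))$, where $\theta(T)=0$. The inequality is affine in $c\in\Rr$, so the coefficient of $c$ vanishes. This gives $\int_{\Tt^d}m\,dx=1$, for a.e.\ $t$ in the time-dependent case.

The rest of this step and Step~2 concern Problem~\ref{PT}. Let $\theta\in C_c^\infty(0,T)$ and $\chi\in C^\infty(\Tt^d)$, with $\|\theta\|_{L^\infty}\|\chi\|_{C^2}\le\frac12\min m_0$. Test \eqref{eq:I} with $(m_0\pm\theta\chi,u_T)$ and with $(m_0,u_T\pm\theta\chi)$. All terms without $\theta'$ are bounded. By homogeneity,
\[
\Big|\int u\,\theta'\chi\Big|+\Big|\int m\,\theta'\chi\Big|\le C\|\theta\|_{L^\infty}\|\chi\|_{C^2}.
\]
So, the $j$-th Fourier coefficients of $m$ and $u$ have $BV(0,T)$ norm at most $C(1+|j|)^2$. Hence, $m,u\in BV(0,T;H^{-k}(\Tt^d))$ with $k=d+3$. In particular, they have one-sided traces at $t=0$ and $t=T$.

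\textbf{Step 2 (Removing the boundary conditions).}
Define
\[
\langle z,Ay\rangle_*=\langle z,Ay\rangle+\big(u(0),\eta(0)-m_0\big)-\big(m(T),v(T)-u_T\big),
\]
where $(\cdot,\cdot)$ is the duality on $\Tt^d$. This expression is linear in $z$. Let $y$ be any smooth pair with $\eta>0$. Take a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$. Test \eqref{eq:I} with
\[
\eta_\eps=m_0+\theta(t/\eps)(\eta-m_0),\qquad v_\eps=u_T+\theta((T-t)/\eps)(v-u_T).
\]
As $\eps\to0$, the terms with $\theta'$ converge to the boundary terms, by Step~1. The others converge by dominated convergence. Therefore,
\begin{equation}\label{eq:star}
\langle y-z,Ay\rangle_*\ge0\qquad\text{for all smooth }y\text{ with }\eta>0.
\end{equation}
For Problem~\ref{PS}, we set $\langle\cdot,\cdot\rangle_*=\langle\cdot,\cdot\rangle$, so \eqref{eq:star} holds by definition.

\textbf{Step 3 (Averaging over translations).}
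Let $\|z\|=\|m\|_{L^1}+\|Du\|_{L^1}$. In Problem~\ref{PT}, add to this $\sup_t(\|m(t)\|_{H^{-k}}+\|u(t)\|_{H^{-k}})$. Since $a$ is constant, the translate $z(\cdot+h)$ satisfies \eqref{eq:star} with $H$, $m_0$, and $u_T$ replaced by their translates. By Assumption~\ref{a:x}, translation changes $H$ and $\eta H_p$ by at most $C|h|$. It changes $m_0$ and $u_T$ by at most $C|h|$ in $H^k$. Thus,
\[
\langle y-z(\cdot+h),Ay\rangle_*\ge-C|h|(\|y\|+\|z\|).
\]
The left-hand side is affine in $z(\cdot+h)$. Let $z^\delta=(m^\delta,u^\delta)$ be the spatial convolution of $z$ with the periodic heat kernel at time $\delta^2$. Averaging in $h$ gives
\begin{equation}\label{eq:approx}
\langle y-z^\delta,Ay\rangle_*\ge-C\delta(\|y\|+\|z\|).
\end{equation}
Moreover, $\|z^\delta\|\le\|z\|$, and $\inf m^\delta>0$ by Step~1.

For Problem~\ref{PS}, let $\cX$ be the space of smooth pairs. For Problem~\ref{PT}, let $\cX$ consist of the pairs that belong to $BV(0,T;C^j(\Tt^d))$ for every $j$. Then, $z^\delta\in\cX$. On $\cX$, we read $\int m\,v_t$ as the Stieltjes integral $\int_{(0,T)}(\hat m,dv)$, where $\hat m$ is the average of the one-sided limits of $m$, and similarly for $\int u\,\eta_t$. The product rule
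\begin{equation}\label{eq:product}
\int_{(0,T)}\big((\hat\eta,dv)+(\hat v,d\eta)\big)=(\eta(T),v(T))-(\eta(0),v(0))
\end{equation}
shows that the linear and boundary terms cancel in the Lasry--Lions computation. Hence, in both problems,
\begin{equation}\label{eq:LL}
\langle y-\bar y,Ay\rangle_*-\langle y-\bar y,A\bar y\rangle_*=\int\Gamma(y,\bar y)
\end{equation}
for all $y,\bar y\in\cX$ whose first components have positive infimum.

Inequality \eqref{eq:approx} extends to all such $y$. To see this in Problem~\ref{PT}, extend $y$ by its traces outside $(0,T)$, mollify in time with an even kernel, and pass to the limit. The time-derivative terms that are quadratic in $y$ converge by \eqref{eq:product}. The term $\int m^\delta v_t$ converges because the mollifications of $m^\delta$ converge boundedly to $\hat m^\delta$ at every point of $(0,T)$; the same applies to $\int u^\delta\eta_t$. The boundary values converge to the traces, and all other terms converge by dominated convergence.

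\textbf{Step 4 (The density and the gradient).}
Let $z_i=(m_i,u_i)$, $i=1,2$, be weak solutions, and set
\[
y_1^\delta=\tfrac23z_1^\delta+\tfrac13z_2^\delta,\qquad y_2^\delta=\tfrac13z_1^\delta+\tfrac23z_2^\delta.
\]
Then, $y_1^\delta-z_1^\delta=y_2^\delta-y_1^\delta=z_2^\delta-y_2^\delta$. Add \eqref{eq:approx} for $(z_1^\delta,y_1^\delta)$ and for $(z_2^\delta,y_2^\delta)$. By \eqref{eq:LL},
\[
\int\Gamma(y_2^\delta,y_1^\delta)\le C\delta.
\]
Along a sequence $\delta\to0$, we have $(Du_i^\delta,m_i^\delta)\to(Du_i,m_i)$ a.e. On the set $\{m_1+m_2>0\}$, both limit pairs
\[
y_1=\tfrac23z_1+\tfrac13z_2\qquad\text{and}\qquad y_2=\tfrac13z_1+\tfrac23z_2
\]
have positive density. By Fatou's lemma, $\Gamma(y_2,y_1)=0$ a.e.\ on this set. Strict monotonicity gives $m_1=m_2$ and $Du_1=Du_2$ there. Outside this set, $m_1=m_2=0$.

\textbf{Step 5 (The value function).}
Suppose that $m_1>0$ a.e. Then, $z_2=z_1+(0,c)$, where $c$ is a constant in Problem~\ref{PS} and $c\in BV(0,T)$ in Problem~\ref{PT}. Write $z_1=(m,u)$. Let $\zeta=(\nu,0)\in\cX$, with $|\nu|\le\frac12m^\delta$, and let $\bar\nu=\int_{\Tt^d}\nu\,dx$. By Step~1 and the product rule,
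\[
\Lambda(\nu):=\langle(0,c),A(z_1^\delta+\zeta)\rangle_*=
\begin{cases}
c\,\bar\nu&\text{in Problem~\ref{PS}},\\
\int_{(0,T]}\hat{\bar\nu}\,d\pi&\text{in Problem~\ref{PT}}.
\end{cases}
\]
Here, $\pi$ is the measure equal to $-dc$ on $(0,T)$, with an atom $c(T)$ at $T$, and $\hat{\bar\nu}(T)$ is the trace. Add \eqref{eq:approx} for $(z_2^\delta,z_1^\delta+\zeta)$ and for $(z_1^\delta,z_1^\delta-\zeta)$. Using \eqref{eq:LL}, and then replacing $\nu$ by $-\nu$, we obtain
\begin{equation}\label{eq:const}
|\Lambda(\nu)|\le C\delta+\int\nu\,\big(H(x,Du^\delta,m^\delta-\nu)-H(x,Du^\delta,m^\delta+\nu)\big),
\end{equation}
with $C$ independent of $\nu$ and $\delta$.

In Problem~\ref{PT}, first take $\nu=\frac12\theta(t)m^\delta$, with $\theta$ smooth and $|\theta|\le1$. Then,
\[
\Big|\int\theta\,d\pi\Big|\le C\delta+C_\delta\int_0^T|\theta|\,dt.
\]
Choose a sequence of such $\theta$ tending to $0$ in $L^1(0,T)$, along which $\int\theta\,d\pi$ tends to the total variation of the singular part of $\pi$. That total variation is thus at most $C\delta$ for every $\delta$. Hence, $\pi$ has a density $\pi_0\in L^1(0,T)$. In Problem~\ref{PS}, set $\pi_0=c$, and take $\theta=1$ below.

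Finally, take $\nu=\eps\,\theta(t)\chi(Du^\delta,m^\delta)$, where $\chi\in C_c^\infty(\Rr^d\times(0,\infty))$ and $\eps$ is small. The integral in \eqref{eq:const} is at most $C\eps^2$, uniformly in $\delta$. Let $\delta\to0$, divide by $\eps$, and let $\eps\to0$. We find
\[
\int\pi_0\,\theta\,\chi(Du,m)=0.
\]
Since $m>0$ a.e., letting $\chi$ increase to $1$ gives $\pi_0=0$. Therefore, $c=0$ and $u_1=u_2$.
\end{proof}

\end{document}
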